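# Two copies of each bin: a short proof for random-order vector assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naori and Raz proved that the $d$-dimensional generalized assignment problem has an $e^{1/4}(4d+2)$-competitive algorithm in the random-order model. We give a self-contained one-page proof with the better ratio $4d+8/3$. The algorithm keeps two copies of each bin, fills them by First Fit, and lets a coin decide which copy is real. There is no classification of items and no matching phase. With more copies, the same algorithm has ratio below $6$ for $d=1$, and ratio $d+O(\sqrt d)$ in general. The leading constant in the last bound is optimal.

## 1. Introduction

In the *vector generalized assignment problem* (VGAP) there are $n$ items and $m$ bins. Bin $j$ has capacity $b_j\in\mathbb R_{\ge0}^d$. Packing item $i$ in bin $j$ consumes $w_{ij}\in\mathbb R_{\ge0}^d$ and earns profit $p_{ij}\ge0$. Each item goes into at most one bin, and no capacity may be exceeded in any coordinate.

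An online algorithm knows $n$ and the capacities. The items arrive in uniformly random order. Each reveals its weights and profits on arrival and must then be packed or discarded irrevocably. The algorithm is *$c$-competitive* if $\mathbb E[\mathrm{ALG}]\ge \mathrm{OPT}/c$ on every instance.

### Previous results

The main theorem of Naori and Raz [NR, Theorem 1] gives an algorithm with ratio
$$e^{1/4}(4d+2)\approx 5.14\,d+2.57 .$$
They also prove a linear lower bound. We know of no better ratio, and no other proof, for general $d$.

For $d=1$, Kesselheim, Radke, Tönnis and Vöcking [KRTV] obtained the ratio $8.1$. It was improved to $6.99$ in [NR] and independently by Albers, Khan and Ladewig [AKL]. Klimm and Knaack [KK] then reached $2/(1-\ln2)\approx6.52$, with the simplest one-dimensional proof we know. For $d=1$ and a single bin, Balkanski, Chatzitheodorou, Fotakis and Tolias [BCFT] obtain $5.59$.

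### What is new

Our main contribution is the short proof, in Section 2, of the following theorem.

**Theorem 1.** *For every $d\ge1$, random-order VGAP has a randomized polynomial-time $(4d+\tfrac83)$-competitive algorithm. The guarantee holds for every $n$.*

This gives the Naori–Raz guarantee in every dimension, by a simpler algorithm than theirs, because
$$4d+\tfrac83<\tfrac54(4d+2)<e^{1/4}(4d+2).$$
It also gives their separately tuned ratio for $d=1$, since $20/3<6.99$.

The simplification leads to better bounds with little extra work (Section 4).

**Theorem 2.** *There are randomized polynomial-time algorithms with the following ratios:*

*(a) $\frac{28}{9}(d+1)$ for every $d$, and less than $6$ for $d=1$;*

*(b) $d+O(\sqrt d)$.*

The construction of [NR], recalled in Section 5, rules out every ratio below $d$. So the optimal ratio is $(1+o(1))\,d$.

### Sources of the ideas

Re-solving a linear program in each round, and exposing the random order backwards, come from [KRTV]. Klimm and Knaack [KK] removed the classification of items for $d=1$ by tossing a coin between the items that fit and the item that overflows. Our two copies are a form of that idea, which also appears in earlier online knapsack algorithms [BKKR, HKM]. Naori and Raz use First Fit across the actual bins in the special case where the bins are identical. Colouring sampled items and keeping a random colour class appears in offline rounding [BSSX]. We use no result of these papers without proof.

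## 2. Proof of Theorem 1

Delete every option $(i,j)$ for which item $i$ does not fit in the empty bin $j$. Rescale so that every capacity is the all-ones vector $\mathbf 1$. (A coordinate of capacity zero now carries only zero weights, so it may be given capacity $1$.) The *size* of a weight vector is the sum of its coordinates.

For a set $S$ of items, let $x^S$ be an optimal solution of
$$
\max\sum_{i\in S}\sum_j p_{ij}x_{ij}
\quad\text{subject to}\quad
\sum_{i\in S}x_{ij}w_{ij}\le\mathbf 1\ \ \forall j,
\qquad \sum_jx_{ij}\le1\ \ \forall i,
\qquad x\ge0 .
$$
Break ties using item labels, assigned at random if none are given, so that $x^S$ does not depend on the arrival order. Let $i_k$ be the item arriving in round $k$, and let $S_k=\{i_1,\dots,i_k\}$.

> **Algorithm.** Keep two copies of every bin. Toss one fair coin to decide whether the first or the second copies are *real*. Discard the first $s=\lfloor dn/(d+1)\rfloor$ items. In each round $k>s$:
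>
> 1. Item $i_k$ *proposes* to at most one bin, choosing bin $j$ with probability $x^{S_k}_{i_kj}$.
> 2. Place it in the first copy of that bin in which it fits, if there is one. Actually pack it if that copy is real.

The output is feasible by construction, and each round solves one linear program.

**Step 1: one proposal.** Fix $k>s$, and let $\mathcal F_k$ be the record of the items and proposals of rounds $k+1,\dots,n$. This record determines $S_k$. Later proposals depend on the first $k$ rounds only through the set $S_k$. So, given $\mathcal F_k$, the item $i_k$ is uniform in $S_k$, and
$$
\Pr[\text{in round $k$, item $i$ proposes to bin $j$}\mid\mathcal F_k]=x^{S_k}_{ij}/k
\qquad(i\in S_k).
$$

Let $v_k$ be the profit of the proposal in round $k$, and let $z_{kj}$ be the weight vector proposed to bin $j$ in that round. Each is zero if there is no such proposal. Summing the last display against profits and against weights gives
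$$
\mathbb E[v_k]\ge\frac{\mathrm{OPT}}n,
\qquad\qquad
\mathbb E[z_{kj}\mid\mathcal F_k]\le\frac{\mathbf 1}{k}. \tag{1}
$$
The first bound holds because an optimal packing restricted to $S_k$ is feasible for the program and has expected profit $\frac kn\mathrm{OPT}$. The second is the capacity constraint. In particular, the conditional expected size of $z_{kj}$ is at most $d/k$.

**Step 2: one round.** Fix $\ell>s$, and let $g_\ell$ be the profit placed in either copy in round $\ell$. Let $L_\ell$ be the total size of the earlier proposals to the bin chosen in round $\ell$, or zero if no bin is chosen.

If $L_\ell\le1$, all those earlier proposals went into the first copy. The second copy is then empty, so the current proposal is placed. Hence, in every outcome,
$$
g_\ell\ge v_\ell(1-L_\ell). \tag{2}
$$
For $k<\ell$, the record $\mathcal F_k$ determines both $v_\ell$ and the bin chosen in round $\ell$. So (1) gives
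$$
\mathbb E[v_\ell L_\ell]\le\mathbb E[v_\ell]\sum_{s<k<\ell}\frac dk. \tag{3}
$$
Combining (1), (2) and (3),
$$
\mathbb E[g_\ell]\ge\Big(1-\sum_{s<k<\ell}\frac dk\Big)\frac{\mathrm{OPT}}n. \tag{4}
$$
If the bracket is negative, (4) holds simply because $g_\ell\ge0$.

**Step 3: add the rounds.** The placements are independent of the coin, so $\mathbb E[\mathrm{ALG}]=\frac12\sum_{\ell>s}\mathbb E[g_\ell]$. When we sum (4), the term $d/k$ occurs $n-k$ times. Therefore
$$
\mathbb E[\mathrm{ALG}]\ \ge\ \frac{\mathrm{OPT}}{2n}\sum_{k=s+1}^n\Big(1-\frac{d(n-k)}k\Big)
=\frac{\mathrm{OPT}}{2}\cdot\frac1n\sum_{k=1}^nf(k/n),
$$
where $f(y)=\max\{0,\ d+1-d/y\}$. The equality holds because $f(k/n)>0$ exactly when $k>s$.

Since $f$ is nondecreasing, this Riemann sum is at least the integral of $f$. Substituting $y=(d+u)/(d+1)$,
$$
\frac1n\sum_{k=1}^nf(k/n)\ \ge\ \int_0^1f(y)\,\mathrm dy
=\int_0^1\frac{u}{d+u}\,\mathrm du\ \ge\ \frac1{2(d+2/3)}. \tag{5}
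$$
The last step is Jensen's inequality for the convex function $1/(d+u)$ and the density $2u$, whose mean is $2/3$. Thus $\mathbb E[\mathrm{ALG}]\ge\mathrm{OPT}/(4d+\frac83)$. ∎

## 3. Comparison with the earlier proofs

**Naori and Raz** split the options into heavy and light. After sampling, they run a matching algorithm on the heavy options and then an LP algorithm on the light ones. Their analysis needs:

- a comparison between heavy packings and matchings;
- a profit bound and a success probability for each of the two packing phases;
- an independence argument showing that a bin survives the heavy phase and still has room in the light phase;
- two summations, balanced by tuning two phase lengths, which are treated as integers.

The split exists because one tiny item can block a large one. With two copies this cannot happen until the earlier proposals overflow a whole bin. That observation is inequality (2), and it applies to items of every size in every dimension. The heavy phase, its interaction with the light phase, and the balancing all disappear.

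**Klimm and Knaack** treat only $d=1$. They first analyse an auxiliary algorithm that overfills bins, using Markov's inequality, an identity for sums of harmonic numbers, and separate cases for even and odd $n$. They then split its output between two feasible algorithms, one simulating the other.

Here a single algorithm is feasible from the start. Exchanging the order of summation replaces the harmonic-number identity and the parity cases. It also determines the sample length: round $k$ gains $1$ and costs each later round $d/k$, and we use exactly the rounds with positive net contribution. For $d=1$ the integral in (5) equals $1-\ln2$, so the shorter argument retains their ratio $6.52$.

## 4. More copies: proof of Theorem 2

This section is not needed for Theorem 1.

Keep copies $1,2,3,\dots$ of every bin, creating them as needed, and place each proposal in the first copy in which it fits. At the start, declare index $c$ real with probability $\pi_c$, where $\pi_1\ge\pi_2\ge\cdots$. Proposals are generated as before, so (1) and (3) hold for any sample length $s$.

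Let $N_\ell$ be the number of nonempty copies, just before round $\ell$, of the bin chosen in that round (zero if no bin is chosen). The proposal goes into one of the first $N_\ell+1$ copies, so
$$
\mathbb E[\mathrm{ALG}]\ge\sum_{\ell>s}\mathbb E[v_\ell\,\pi_{N_\ell+1}]. \tag{6}
$$
An item in a later copy did not fit in any earlier copy. Hence the load vectors $a,a'$ of any two nonempty copies of a bin satisfy
$$
a_t+a'_t>1\quad\text{for some coordinate }t. \tag{7}
$$

### Part (a)

Take $(\pi_1,\pi_2,\pi_3)=(\frac37,\frac37,\frac17)$ and $\pi_c=0$ for $c>3$. By (7), any two nonempty copies have total size greater than $1$. Averaging over pairs gives $L_\ell>N_\ell/2$ whenever $N_\ell\ge2$. Checking the cases $N_\ell\le1$, $N_\ell=2$ and $N_\ell\ge3$, we get
$$
\pi_{N_\ell+1}\ge\tfrac37\big(1-\tfrac23L_\ell\big).
$$

Put $D=2d/3$ and $s=\lfloor Dn/(D+1)\rfloor$. The calculation from (3) to (5) now applies to (6), with $D$ in place of $d$ and $\frac37$ in place of $\frac12$:
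$$
\mathbb E[\mathrm{ALG}]\ \ge\ \frac37\,\mathrm{OPT}\int_0^1\frac{u}{D+u}\,\mathrm du\ \ge\ \frac{9\,\mathrm{OPT}}{28(d+1)}.
$$
For $d=1$ the integral equals $1-\frac23\ln\frac52$. This exceeds $\frac7{18}$, because $\ln\frac52<0.9163<\frac{11}{12}$. So the ratio is below $6$. ∎

### Part (b)

Let $Q_\ell$ be the sum of the inner products $\langle w,w'\rangle$ over all unordered pairs of distinct earlier proposals to the bin chosen in round $\ell$. We claim that
$$
N_\ell\le1+L_\ell+2Q_\ell. \tag{8}
$$

We may assume $N_\ell\ge2$. Among the loads of the nonempty copies, choose $a$ with $\|a\|_\infty$ smallest. Let $a'$ be the load of any other nonempty copy, and take $t$ as in (7). By the choice of $a$,
$$\|a'\|_1\ge\|a'\|_\infty\ge\max(a_t,a'_t).$$
Since $\max(a_t,a'_t)>\frac12$, we also have
$$2\langle a,a'\rangle\ge2a_ta'_t\ge\min(a_t,a'_t).$$
Adding these gives $\|a'\|_1+2\langle a,a'\rangle>1$. Summing over the $N_\ell-1$ other copies proves (8).

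For $s<k<k'<\ell$ and any bin $j$, apply (1) first given $\mathcal F_k$ and then given $\mathcal F_{k'}$. This yields
$$
\mathbb E[\langle z_{kj},z_{k'j}\rangle\mid\mathcal F_{k'}]\le\frac d{kk'}.
$$
Write $h_\ell=\sum_{s<k<\ell}1/k$. Since $\mathcal F_{k'}$ determines the proposal of round $\ell$, the last bound, (3) and (8) give
$$
\mathbb E[v_\ell N_\ell]\le(1+dh_\ell+dh_\ell^2)\,\mathbb E[v_\ell]. \tag{9}
$$

For $d<16$ use Theorem 1. For $d\ge16$, set
$$
K=\lfloor\sqrt d\rfloor,\qquad
\pi_c=\frac{2\max\{0,K+1-c\}}{K(K+1)},\qquad
s=\Big\lfloor\frac{dn}{d+K}\Big\rfloor .
$$
By (1) and (9), the term for round $\ell$ in (6) is at least
$$
\frac{2\,(K-1-dh_\ell-dh_\ell^2)}{K(K+1)}\cdot\frac{\mathrm{OPT}}n .
$$
As in (4), this is trivial when the expression is negative.

There are $T=\lceil Kn/(d+K)\rceil$ rounds after the sample, and each such round $k$ has $1/k<(d+K)/(dn)$. The sums $h_\ell$ have $0,1,\dots,T-1$ terms, where $T-1<Kn/(d+K)$. So every $h_\ell$ is at most $K/d$, and their average is at most $K/(2d)$. The average of $dh_\ell+dh_\ell^2$ is therefore at most $\frac K2(1+\frac Kd)\le\frac{K+1}2$. Summing over the $T$ rounds,
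$$
\mathbb E[\mathrm{ALG}]\ \ge\ \frac Tn\cdot\frac{K-3}{K(K+1)}\,\mathrm{OPT}\ \ge\ \frac{K-3}{(K+1)(d+K)}\,\mathrm{OPT}.
$$
The ratio is at most $(d+K)\frac{K+1}{K-3}=d+O(\sqrt d)$. ∎

## 5. The lower bound

For completeness, here is the construction of [NR], with simpler weights.

**Proposition 3.** *Even with one bin, no online algorithm is $c$-competitive for any $c<d$.*

*Proof.* Take one bin of capacity $\mathbf 1$ and $G$ groups of $d$ items. For $1\le g\le G$ and $1\le t\le d$, item $t$ of group $g$ has weight
$$d^{-g}\,\mathbf 1+(1-d^{1-g})\,e_t,$$
where $e_t$ is the $t$-th unit vector. Each group fills the bin exactly. If $h<g$, then coordinate $t$ of this item exceeds $1-d^{-h}$, while every coordinate of every item in group $h$ is at least $d^{-h}$. So items from different groups never fit together.

Give each item, independently, profit $1$ with probability $\varepsilon$ and profit $0$ otherwise. After packing its first item, an algorithm can add only later items of the same group. Their profits are independent of everything it has seen so far, so $\mathbb E[\mathrm{ALG}]\le1+d\varepsilon$.

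On the other hand, $\mathbb E[\mathrm{OPT}]\ge d\,\big(1-(1-\varepsilon^d)^G\big)$. A $c$-competitive algorithm satisfies $c\,\mathbb E[\mathrm{ALG}]\ge\mathbb E[\mathrm{OPT}]$. Letting $G\to\infty$ and then $\varepsilon\to0$ gives $c\ge d$. ∎
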